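# Unbounded re-entrant decondensation in non-equilibrium photonic condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the steady states of photons in a homogeneously pumped dye-filled microcavity with a two-dimensional harmonic trap, retaining every mode that can condense. We prove that decondensation recurs without bound. For any thermalization coefficient and any $N$, a sufficiently red-detuned cavity has modes that each condense and decondense at least $N$ times as the pump rate grows. The pump rates at which this happens follow from one universal sequence of numbers. For strong thermalization we also obtain the boundary of the Bose-Einstein condensed phase in closed form, and show that just beyond it the set of excited condensates is repeatedly and completely replaced.

---

An ideal Bose gas at equilibrium condenses into its ground state, and adding particles only enlarges the condensate. A driven gas need not behave this way. Photons in a dye-filled microcavity can Bose-Einstein condense [1], but cavity loss and local depletion of the gain keep them out of equilibrium [2,3], and condensation into several modes has been observed [4].

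Hesten, Nyman and Mintert [5] found that stronger pumping can remove the condensate from an individual mode. Their phase diagram was computed for 28 modes, with the boundaries beyond the first threshold given by implicit equations that were solved numerically. Vlaho and Eckardt [6] confirmed this decondensation numerically. They also found that the second condensate moves to higher modes as thermalization improves, and noted that only the first threshold had an analytic expression. Vorberg, Ketzmerick and Eckardt [7] solved the selection problem for a single reservoir, where strong pumping ends in ground-state condensation. These works leave open how often decondensation can occur when the gain is resolved in space.

Here we show that there is no limit, even for a single mode, and we determine asymptotically where the transitions lie. Our results do not assume that the steady state is unique.

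We use the equations of Refs. [3,5] for the occupations $n_m$ of the modes $m=[m_x,m_y]$ and the excited fraction $f(\mathbf r)$ of the dye,

$$
\begin{aligned}
\dot n_m&=-\kappa n_m+\rho E_mf_m(n_m+1)-\rho A_m(1-f_m)n_m,\\
\dot f&=\Big(P+\sum_mA_mw_mn_m\Big)(1-f)-\Big(\Gamma+\sum_mE_mw_m(n_m+1)\Big)f .
\end{aligned}\tag{1}
$$

Here $w_m=|\psi_m|^2$ is the Hermite-Gauss intensity, with each coordinate in units of its oscillator length, and $f_m=\int w_mf$. The constants $P$, $\Gamma$, $\kappa$ and $\rho$ are the pump rate, molecular decay rate, cavity loss rate and dye density.

Let $b_i=\hbar\omega_i/k_BT$, with $0<b_x\le b_y$ fixed, and let $\varepsilon_m=b_xm_x+b_ym_y$. Absorption and emission obey the Kennard-Stepanov relation $A_m=\alpha e^{\varepsilon_m}E_m$, where $\alpha<1$ is the Boltzmann factor of the detuning of the ground mode $0$. We assume that:

- the dye is not saturated by the pump, $P\le\Gamma$;
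- the retained modes form any finite set containing all modes with $A_m<E_m$;
- $c_0\le E_m/E_0\le1/c_0$ for the modes with $A_m<E_m$;
- the thermalization coefficient $\gamma=\rho A_0/\kappa$ is at least some $\gamma_0>0$.

The symbols $c,C$ denote positive constants that depend only on $b_x,b_y,c_0,\gamma_0$ and on quantities declared fixed.

As in the analytic treatments of Refs. [5,6], we work in the limit of sharp thresholds. Spontaneous emission into the cavity is dropped, a mode is *condensed* if $n_m>0$, and no mode may have a positive net growth rate. In the variables

$$
U=\frac f\alpha-(1-f),\qquad a_m=\frac{(A_m+E_m)n_m}{P+\Gamma},\qquad Q=\frac{P/\alpha-\Gamma}{P+\Gamma},
$$

a steady state is a solution of

$$
U=\frac{Q+\sum_md_ma_mw_m}{1+\sum_ma_mw_m},\qquad \int w_mU\le d_m+l_m,\quad\text{with equality if }a_m>0,\tag{2}
$$

where

$$
d_m=\frac{e^{\varepsilon_m}-1}{1+\alpha e^{\varepsilon_m}},\qquad l_m=\frac{A_0+E_0}{\gamma(A_m+E_m)} .
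$$

The reduced pump $Q$ increases with $P$ up to $(1-\alpha)/2\alpha$. For $P\ll\Gamma$, $Q+1$ is approximately the pump rate in units of the equilibrium threshold $\alpha\Gamma$. We write $\Lambda=\ln Q$ and $G=\ln\gamma$.

A simple picture underlies the results. Put $\tau_i=\tanh(b_i/2)$ and $V=\tau_xx^2+\tau_yy^2$. The Boltzmann-weighted intensity $e^{-\varepsilon_m}w_m$, divided by the thermal profile $e^{-V}$, is concentrated in each quadrant near one point $\xi_m$ beyond the classical turning point. This is where mode $m$ competes best for gain. The ground mode clamps the dye where $|\mathbf r|^2-V<G$, and the pump is too weak where $V>\Lambda$. Excited modes share the band in between, and they do so by forming separate stripes of condensed modes. The outer stripes follow the edge $V=\Lambda$. As the pump grows, one stripe after another therefore sweeps across a given mode.

To make this quantitative, define for $m\ne0$

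$$
\lambda_m=\sum_im_i\sinh b_i,\qquad \eta_m=\sum_im_i(1+e^{-b_i}),\qquad \vartheta=\frac{e^{b_x}-1}{2},
$$

$$
\Delta_m^2=\sum_im_i\tau_i\sinh^2b_i,\qquad \Delta_m'^2=\sum_im_i\tau_i(1+e^{-b_i})^2 .
$$

The depths of mode $m$ inside the band, measured from its outer and inner edges, are

$$
s_m=\frac{\Lambda-\lambda_m}{\Delta_m},\qquad s_m'=\frac{\eta_m-G}{\Delta'_m}.\tag{3}
$$

Only $s_m$ depends on the pump.

**Theorem 1 (extent of the BEC phase).** *Fix $M$. For large $\gamma$ and $1/\gamma<Q\le\gamma^M$, every steady state has the following properties.*

*(a) The ground mode is condensed and holds a fraction $1-O(G^2/\gamma)$ of the condensed photons.*

*(b) No excited mode is condensed if $\Lambda<\vartheta G-C\ln G$. At least one is condensed if $\Lambda>\vartheta G+C\ln G$.*

*(c) Every condensed excited mode satisfies $\eta_m\ge G-C\sqrt G$ and $\lambda_m\le\Lambda+C\sqrt G$.*

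Up to powers of $\ln\gamma$, single-mode condensation thus ends at

$$
Q\sim\gamma^{(e^{\hbar\omega_x/k_BT}-1)/2}.
$$

The first excited condensates have $m_x+m_y\simeq\ln\gamma/(1+e^{-b_x})$. This gives the asymptotic law for the trend toward higher modes seen in Refs. [5,6].

The stripes are fixed by a problem that contains no material parameters. Let $\varphi$ be the standard normal density and let $0<L\le\infty$. We seek a positive measure $\mu_L$ such that, with $p_L=\varphi*\mu_L$,

$$
D_L(s):=\int_0^L\frac{\varphi(z-s)}{p_L(z)}\,dz\le1\quad\text{for all }s,\quad\text{with equality on }\operatorname{supp}\mu_L .\tag{4}
$$

For finite $L$ these are the optimality conditions of a maximum-likelihood mixture [8] and of the rate-distortion problem for a uniform source, whose discrete solutions and splitting transitions are well known [9].

Appendix B shows that $\mu_L$ exists, is unique under natural bounds, and consists of isolated atoms. For $L\le\sqrt{12}$ there is one atom, and $D_L=1$ only at $L/2$. For $L=\infty$ there are infinitely many atoms,

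$$
0<z_1<z_2<\cdots,
$$

and $D_\infty=1$ only at these universal numbers.

**Theorem 2 (which modes condense).** *Take any sequence of cavities, steady states and modes $m$ with $\Lambda\to\infty$, $s_m\to s\in\mathbb R$ and $s_m+s'_m\to L\in(0,\infty]$. If $L<\infty$, assume also that $\Lambda-\vartheta G=O(\sqrt\Lambda)$.*

*(a) If $D_L(s)<1$, then mode $m$ is eventually uncondensed.*

*(b) If $s$ is an atom of $\mu_L$, there are condensed modes $m'$ with $s_{m'}\to s$ and $|m'-m|=O(\sqrt\Lambda)$.*

Just beyond the BEC phase, this forces a complete turnover of the excited condensates.

**Corollary.** *Fix $0<L<L'\le\sqrt{12}$ and put $\Delta_*=\sinh b_x\,[\tau_xG/(1+e^{-b_x})]^{1/2}$. For large $\gamma$, any two steady states at $\Lambda=\vartheta G+L\Delta_*$ and $\Lambda=\vartheta G+L'\Delta_*$ both have condensed excited modes, but they have none in common.*

Since $L'-L$ may be arbitrarily small, the number of turnovers diverges with $\gamma$. This happens while the ground mode holds almost all condensed photons.

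Our main result concerns a single mode and holds at any thermalization.

**Theorem 3 (unbounded re-entrance).** *There is an infinite set $\mathcal J$ of non-negative integers, depending only on $b_y$, with the following property. Fix $\gamma>0$, $j\in\mathcal J$, an integer $N$ and a sufficiently small $\delta>0$. Let $m=[n,j]$ with $n$ large, and let $\alpha$ be small enough that the pump range $0\le s_m\le z_N+\delta$ is reached with $P\le\Gamma$.*

*(a) In every steady state in this range, mode $m$ is uncondensed unless $|s_m-z_k|<\delta$ for some $k\le N$.*

*(b) Connected families of steady states that span the range exist. On every such family, and for each $k\le N$, mode $m$ is condensed at some pump rate with $|s_m-z_k|<\delta$.*

In a continuous sweep, mode $[n,j]$ therefore condenses and decondenses at least $N$ times, at

$$
\ln Q=\sinh b_x\left(n+z_k\sqrt{n\tanh(b_x/2)}\right)+o(\sqrt n),\qquad k=1,\dots,N.\tag{5}
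$$

The relevance to experiments needs some qualification. The large parameters are $\ln Q$ and $\ln\gamma$, so the limits are approached slowly, and we do not claim quantitative accuracy at the parameters of Ref. [5]. The cascade is unbounded as the detuning increases, which at fixed $\gamma$ requires a growing ratio $\rho E_0/\kappa=\gamma/\alpha$. The theorems concern steady states and do not address their dynamical stability. We have not evaluated the $z_k$ or listed the members of $\mathcal J$.

The qualitative prediction is easy to state. In an isotropic cavity, $s_m$ depends only on the energy of the mode. Near the blue end of the condensed spectrum, the emission should then form bright bands separated by dark gaps, and the whole pattern should drift to the blue as the pump increases.

# Appendices

Appendix A gives the estimates on mode profiles. Appendix B solves problem (4) and its two-dimensional versions. Appendix C derives the phase boundaries and proves the theorems.

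## A. Mode profiles

Consider one direction and drop its index. With the Hermite functions $\psi_j$, $\langle x\rangle=\sqrt{1+x^2}$ and $\sigma=1+\cosh b$, define

$$
K_j(x)=\langle x\rangle e^{\tau x^2-bj}\psi_j(x)^2,\qquad \xi_j=\sqrt{\sigma j},\qquad \ell=\tfrac12\sqrt{\sinh b}.
$$

Write $\nabla^2K_j=K_{j+1}-2K_j+K_{j-1}$ for $j\ge1$.

**Lemma 1.** *Let $x\ge0$.*

*(i) $K_j$, $K_j'$, $K_j''$ and $\langle x\rangle^2\nabla^2K_j$ are bounded in modulus by $Ce^{-c(x-\xi_j)^2}$.*

*(ii) As $j\to\infty$, uniformly for bounded $X=(x-\xi_j)/\ell$, we have $K_j\to C_1\varphi(X)$ and $x^2\nabla^2K_j\to C_2\varphi''(X)$, with $C_1,C_2>0$.*

*(iii) For every $x$ there is a $j$ with $|\xi_j-x|\le C$ and $K_j(x)\ge c$.*

*Proof.* For $\operatorname{Re}\zeta<b$, Mehler's formula gives

$$
\sum_je^{j\zeta}K_j(x)=\frac{\langle x\rangle e^{x^2F(\zeta)}}{\sqrt{\pi(1-e^{2\zeta-2b})}},\qquad
F(\zeta)=\tanh\frac b2-\tanh\frac{b-\zeta}2=\frac\zeta\sigma+\frac{\tau\zeta^2}{2\sigma}+O(\zeta^3).\tag{6}
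$$

Hence $K_j$ is the average of $e^{-j\zeta}$ times the right side over $\zeta=u+i\theta$, $|\theta|\le\pi$, for any $|u|\le b/2$. Since

$$
\operatorname{Re}\tanh\frac{b-\zeta}2=\frac{\sinh(b-u)}{\cosh(b-u)+\cos\theta},
$$

we have $\operatorname{Re}F\le u/\sigma+Cu^2-c\theta^2$.

Choose $u=c_1(\xi_j-x)/(\xi_j+x)$ with $c_1$ small, and $u=0$ if $\xi_j=x=0$. The integrand is then at most $C\langle x\rangle\exp[-c(x-\xi_j)^2-cx^2\theta^2]$, which gives the bound on $K_j$. Each derivative inserts a factor $O(1+x|\zeta|)$, and $\langle x\rangle^2\nabla^2$ inserts $O(1+x^2|\zeta|^2)$. The Gaussians absorb these factors because $x|u|\le c_1|x-\xi_j|$. This proves (i).

For (ii), take $u=0$, rescale $\theta$ by $1/x$ and use dominated convergence. The exponent tends to $-2i\theta(\xi_j-x)/\sigma-\tau\theta^2/2\sigma$, and $x^2\nabla^2$ inserts $-\theta^2$. The Fourier integral is a Gaussian of variance $\sigma\tau/4=\ell^2$.

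For (iii), Eq. (6) gives $\sum_jK_j=C\langle x\rangle$. By (i), half of this sum comes from the $O(\langle x\rangle)$ indices with $|\xi_j-x|\le C$. ∎

In two dimensions, put $\xi_m=(\xi_{m_x},\xi_{m_y})$ and

$$
K_m=K_{m_x}(x)K_{m_y}(y)=\langle x\rangle\langle y\rangle e^{V-\varepsilon_m}w_m .
$$

Then $V(\xi_m)=\lambda_m$ and $|\xi_m|^2-V(\xi_m)=\eta_m$. Equation (6) at $\zeta=0$ also gives $w_m\le Ce^{\varepsilon_m-V}$.

We use two further standard facts [10]: $|\psi_j|\le C$, and $\int_{-1}^1\psi_j^2\ge c(1+j)^{-1/2}$.

## B. Universal gain sharing

### 1. Existence and uniqueness

Given a domain $\Omega$, kernels $K_\xi(\mathbf r)$ and a positive measure $\mu$ on the labels $\xi$, define

$$
p=\int K_\xi\,d\mu(\xi),\qquad D(\xi)=\int_\Omega\frac{K_\xi}{p}.
$$

A *cell* is a unit interval or unit square. We call $\mu$ a *solution* if its mass per cell is bounded, $p$ has a positive lower bound on $\Omega$, and $D\le1$ with equality on $\operatorname{supp}\mu$. We need three one-dimensional problems:

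- **(I)** $\Omega=[0,L]$ with kernels $\varphi(z-s)$, $s\in\mathbb R$. This is Eq. (4).
- **(II)** $\Omega=[0,\infty)$ with kernels $K_j(y)$, labeled by $\xi_j$.
- **(III)** $\Omega=\mathbb R$ with kernels $\varphi(y-\xi)$.

We also need the products of (I) with (II) or (III).

**Lemma 2.** *Let the kernels be Gaussians, the $K_j$, or products of two of these. Let $H\ge0$ satisfy $\int K_\xi H\le C$ for all $\xi$.*

*(i) $\int_JH\le C$ for every cell $J$.*

*(ii) Let $\mu$ be finite, with $\int K_\xi H\ge c$ for $\mu$-almost every $\xi$. There is a constant $r_0$ such that $\mu(J)\le C$ whenever $pH\le2$ within distance $r_0$ of $J$.*

*(iii) In each problem above, if $\mu$ has bounded mass per cell and $\int_{J\cap\Omega}1/p\le C$ for all cells, then $p\ge c$ on $\Omega$. The constant may depend on $\min(L,1)$.*

*Proof.* By Lemma 1(i) and (iii), a bounded number of kernels has a sum of at least $c$ on any given cell. This gives (i).

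Let $p_J\le p$ be the contribution of the labels in $J$. Splitting the integral at distance $r_0$ from $J$ and using (i),

$$
c\,\mu(J)\le\int p_JH\le C(1+r_0)^2+Ce^{-cr_0^2}\mu(J).
$$

Taking $r_0$ large gives (ii).

In (iii), $p$ is non-negative and has bounded second derivatives. In one dimension this implies $p(y')\le2p(y)+C(y-y')^2$, so a small value $p(y)$ would make $\int1/p$ of order at least $p(y)^{-1/2}$.

In the product problems, the Cauchy-Schwarz inequality gives $p(z',y)\le Cp(z,y)^{1/2}$ for $|z-z'|\le1$, because $\varphi(z'-s)^2/\varphi(z-s)\le Ce^{-(z-s)^2/4}$. Thus $p(z',y')\le Cp(z,y)^{1/2}+C(y-y')^2$. A small value $p(z,y)$ would then make $\int1/p$ of order at least $p(z,y)^{-1/4}$. ∎

**Lemma 3.** *Each problem has exactly one solution. For a product problem it is the product of the one-dimensional solutions. Moreover, $\mu_L\to\mu_\infty$ vaguely and $D_L\to D_\infty$ locally uniformly as $L\to\infty$.*

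*Proof. Existence.* Lebesgue measure solves (III). For (I) and (II), first restrict $\Omega$ to a bounded interval and maximize $\int_\Omega\ln p$ minus the total mass of $\mu$. A maximizing sequence has bounded mass, and any vague limit is a maximizer by Fatou's lemma.

Adding mass at $\xi$ shows that $D(\xi)\le1$. Rescaling $\mu$ shows that its mass is $|\Omega|=\int D\,d\mu$, so $D=1$ almost everywhere with respect to $\mu$. Lemma 2 with $H=\mathbf 1_\Omega/p$ now gives the required bounds, uniformly for $|\Omega|\ge1$, and $D=1$ on the support by continuity.

As the interval grows, $p$ and $D$ converge locally uniformly along vaguely convergent subsequences. The limits are solutions on the half-line. Products of solutions solve the product problems, since $p$ and $D$ factorize.

*Uniqueness.* Let $\mu,\mu'$ be solutions, and put $\chi(\mathbf r)=e^{-|\mathbf r|/T}$ with $T$ large. Then

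$$
\int\chi\,(D-D')\,d(\mu-\mu')=\int\chi(1-D')\,d\mu+\int\chi(1-D)\,d\mu'\ge0 .
$$

The Gaussian bound on the kernels gives

$$
\int\chi(\xi)K_\xi(\mathbf r)\,d(\mu-\mu')=\chi(\mathbf r)\,[\,p-p'+O(1/T)\,].
$$

Since $p$ and $p'$ lie between positive constants, it follows that

$$
\int_\Omega\chi\,(p-p')^2\le\frac CT\int_\Omega\chi\,|p-p'| .\tag{7}
$$

In dimension at most two, $\int\chi\le CT^2$. By Cauchy-Schwarz the left side of (7) is then bounded uniformly in $T$, so $p-p'\in L^2(\Omega)$.

Now split the right side of (7) at a fixed radius. The inner part is $O(1/T)$. The outer part is at most $C$ times the $L^2$ norm of the tail of $p-p'$. Letting $T$ and then the radius tend to infinity gives $p=p'$.

Finally, $p$ determines $\mu$. For Gaussian factors this follows by analytic continuation and Fourier transformation. For the factors $K_j$ it follows because the Fourier transforms of the $\psi_j^2$ are the Laguerre functions $e^{-k^2/4}L_j(k^2/2)$, which are orthonormal in the variable $k^2/2$. Uniqueness also turns the subsequential limits above into full limits. ∎

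Let $\mu^\perp$ and $D^\perp$ belong to the solution of (II) or (III). The support of $\mu^\perp$ has bounded gaps, because $p\ge c$. We define $\mathcal J$ as the set of indices in the support for problem (II) with $b=b_y$. It is infinite.

### 2. Atoms

The function $D_L$ is real analytic, with positive derivative for $s\le0$ and negative derivative for $s\ge L$. So $\{D_L=1\}$ is a discrete subset of $(0,L)$, and $\mu_L$ is atomic. For finite $L$ it has finitely many atoms and, by uniqueness, is symmetric about $L/2$. For $L=\infty$ it has infinitely many, because $p_\infty\ge c$.

A single atom of mass $L$ at $L/2$ gives

$$
D_L(L/2+u)=e^{-u^2/2}\,\frac{\sinh(uL/2)}{uL/2}.\tag{8}
$$

Since $\sinh x/x<e^{x^2/6}$ for $x\neq0$, this is the solution for $L\le\sqrt{12}$, and $D_L<1$ for $u\ne0$.

To follow an individual mode we need to know that the maxima of $D_\infty$ are not degenerate. We count zeros, a method also used for the amplitude-constrained Gaussian channel [11,12]. Two classical results are needed.

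- Gaussian convolution does not increase the number of sign changes on $\mathbb R$ [13].
- Sturm's theorem [14]: if a solution of the heat equation does not vanish at the ends of an interval, its number of sign changes in that interval does not increase with time. A zero of multiplicity $k$ arises from $k$ simple zeros at slightly earlier times.

**Lemma 4.** *$D_\infty=1$ only at the atoms $z_k$, and $D_\infty''(z_k)<0$.*

*Proof.* Choose $s_0>0$ with $D_\infty(s_0)<1$. In $(0,s_0)$, let $\mu_\infty$ have $k$ atoms, and let $D_\infty-1$ have $Z$ zeros counted with multiplicity. For large $L$, let $N_L$ be the number of atoms of $\mu_L$ in $(s_0,L-s_0)$. Write $\varphi_t$ for the Gaussian of variance $t$, and put $q_L=\mathbf 1_{[0,L]}/p_L$. We bound the number $S$ of sign changes of $q_L-1$ from both sides.

*Upper bound.* For large $L$, $D_L<1$ near $s_0$, so $\mu_L$ has no atom within a fixed distance of $s_0$ or $L-s_0$. Its mass per cell is uniformly bounded. Hence there is a $t_1\in(0,1)$, independent of $L$, such that $\varphi_t*\mu_L<1$ at these two points and outside $(-1,L+1)$ for all $t\le t_1$.

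Decreasing $t_1$ if necessary, $\varphi_{t_1}*\mu_\infty-1$ has exactly $2k$ zeros in $[-1,s_0]$, all simple. The same then holds for $\mu_L$ with $L$ large, and by symmetry at the other end.

On $[s_0,L-s_0]$, the function $\varphi_t*\mu_L-1$ has $2N_L$ sign changes for very small $t$, and hence at most that many at $t_1$. So $p_L-1$ has at most $4k+2N_L$ sign changes. The endpoints $0$ and $L$ add at most two for $q_L-1$, giving

$$
S\le4k+2N_L+2 .
$$

*Lower bound.* We have $D_L=\varphi_1*q_L$. Choose $t_2<1$ so close to $1$ that $(\varphi_t*q_\infty)(s_0)<1$ for $t_2\le t\le1$, and that $\varphi_{t_2}*q_\infty-1$ has at least $Z$ sign changes in $(0,s_0)$. Both properties persist for large finite $L$, and by symmetry hold at the other end.

On $(s_0,L-s_0)$, the function $D_L-1$ has at least $2N_L$ zeros counted with multiplicity. So $\varphi_{t_2}*q_L-1$ has at least $2N_L$ sign changes there, giving

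$$
S\ge2Z+2N_L .
$$

Thus $Z\le2k+1$. Every zero has even multiplicity because $D_\infty\le1$, and every atom is a zero. Hence the zeros in $(0,s_0)$ are exactly the atoms, and all are double. Since $s_0$ can be arbitrarily large, the lemma follows. ∎

## C. Analytic phase boundaries

### 1. Populations and existence of steady states

By (2), $U$ is a weighted mean of $Q$ and the $d_m$ of the condensed modes. The condensed mode with the largest $d_m$ must have $d_m<Q$, since otherwise $\int w_mU\le d_m$. Hence $U\le Q$.

Modes with $A_m\ge E_m$ have $d_m\ge(1-\alpha)/2\alpha\ge Q$ and cannot condense. All other modes satisfy

$$
\tfrac12(e^{\varepsilon_m}-1)\le d_m\le e^{\varepsilon_m},\qquad c/\gamma\le l_m\le C/\gamma .
$$

In particular, condensed modes have $e^{\varepsilon_m}\le1+2Q$, and no excited mode condenses if $Q\le\vartheta$. From now on let $Q>\vartheta$, and let $R=2+|\Lambda|+|G|$ be large.

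Put $I=\sum a_mw_m$, $a=\sum a_m$ and $Y=\sum d_ma_m$. The first equation in (2) reads

$$
U(1+I)=Q+\sum_md_ma_mw_m .\tag{9}
$$

It implies $Q-U\le Q\min(1,I)$. Integrating (9) over the plane gives

$$
\sum_ma_m\int w_m(U-d_m)=\int(Q-U)\le Q\int\min(1,I).\tag{10}
$$

In a steady state the left side is $\sum l_ma_m\ge ca/\gamma$. Also $I\le CaQe^{-V}$, so the right side is at most $CQ[R+\ln(1+a)]$. Hence $a\le C\gamma QR$.

Next, integrate (9) over the square $|x|,|y|\le1$. The condition for the ground mode bounds the integral of $U$ over this square by $C/\gamma$. Every condensed mode has weight at least $c/R$ in the square, by the last estimate of Appendix A. Therefore $Q+Y/R\le C(1+a)/\gamma$. Together these bounds give

$$
a\le C\gamma QR,\qquad \sum_{m\ne0}a_m\le CY\le CQR^2,\qquad a_0\ge c\gamma Q\ \text{ if }\gamma\ge R^3.\tag{11}
$$

To construct steady states, fix the cavity and a compact pump interval with $Q>0$. Put $\Phi_m=d_m+l_m-\int w_mU$, regarded as a function of the vector $\mathbf a=(a_m)$. Consider the continuous map that projects $\mathbf a-\boldsymbol\Phi$ onto the simplex

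$$
\mathcal S=\Big\{\mathbf a\ge0:\ \sum l_ma_m\le\Sigma\Big\}.
$$

Its fixed points satisfy $\boldsymbol\Phi\cdot(\mathbf a'-\mathbf a)\ge0$ for all $\mathbf a'\in\mathcal S$. Equation (10) holds for every $\mathbf a\ge0$. On the face $\sum l_ma_m=\Sigma$ it gives $\boldsymbol\Phi\cdot\mathbf a\ge\Sigma-O(\ln\Sigma)>0$ for large $\Sigma$. Taking $\mathbf a'=0$ shows that no fixed point lies on this face, so all fixed points solve (2).

Browder's theorem [15] states that a continuous one-parameter family of self-maps of a compact convex set has a connected set of fixed points spanning the parameter interval. This provides the families in Theorem 3(b).

### 2. End of single-mode condensation

All profiles are even, so we work in the first quadrant. Define

$$
H=\frac{Ue^{-V}}{\langle x\rangle\langle y\rangle},\qquad \nu_m=\frac{a_me^{\varepsilon_m}}Q,\qquad p=\sum_{m\ne0}\nu_mK_m,\qquad B=\frac1Q\sum_md_ma_mw_m .
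$$

Then (2) becomes

$$
H=\frac{1+B}{v+p},\qquad v=\langle x\rangle\langle y\rangle\Big(e^{V-\Lambda}+\frac{a_0}{\pi Q}e^{V-|\mathbf r|^2}\Big),\tag{12}
$$

$$
g_m:=4\int K_mH\le g_m^c:=e^{-\varepsilon_m}(d_m+l_m),\quad\text{with equality for condensed modes}.\tag{13}
$$

Condensed excited modes have $g_m\ge c$. All oscillator states have $g_m\le C$; for those with $A_m\ge E_m$, retained or not, this follows from $U\le Q\le d_m$. By Lemma 2(i),

$$
\int_JH\le C\quad\text{for every cell }J.\tag{14}
$$

Put $h=\min(\Lambda-V,\ |\mathbf r|^2-V-G)$. From (11),

$$
\sum_{m\ne0}\nu_m\le CR^2,\qquad B\le CR^2,\qquad e^{V-\Lambda}\le v\le CR\langle x\rangle\langle y\rangle e^{-h},\qquad v\ge ce^{-h}\ \text{ if }\gamma\ge R^3.\tag{15}
$$

Let $m\ne0$ be condensed, so that $|\xi_m|\le C\sqrt R$. By (14) and Lemma 1(i), points farther than a large constant $r_1$ from $\xi_m$ contribute less than half of $g_m$.

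Within distance $r_1$ of $\xi_m$, $V$ varies by $O(\sqrt R)$, and $H\le CR^2e^{\Lambda-V}$. If $\lambda_m-\Lambda$ exceeded a large multiple of $\sqrt R$, this region would contribute only $O(R^2e^{-\sqrt R})$, contradicting $g_m\ge c$. The same argument applies at the inner edge. Hence

$$
\lambda_m\le\Lambda+C\sqrt R,\qquad\text{and}\qquad\eta_m\ge G-C\sqrt R\ \text{ if }\gamma\ge R^3.\tag{16}
$$

*Proof of Theorem 1.* If $1/\gamma<Q\le\vartheta$, no excited mode is condensed. The ground mode is condensed, since otherwise $U=Q>l_0$.

For $Q>\vartheta$ we have $R\le CG$ and $\gamma\ge R^3$. Part (a) follows from (11) and the bounds on $E_m/E_0$. Part (c) is (16).

For (b), use $V\ge\tau_x|\mathbf r|^2$ and $\tau_x/(1-\tau_x)=\vartheta$ to obtain

$$
h\le(1-\tau_x)(\Lambda-V)+\tau_x(|\mathbf r|^2-V-G)\le(1-\tau_x)(\Lambda-\vartheta G)=:h_* .
$$

Equality holds at $(\sqrt{\Lambda+G},0)$. Since $g_m\le C\sup H\le CR^2e^{h_*}$, an excited condensate requires $h_*\ge-C\ln G$.

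If there is no excited condensate, then $H=1/v$. Within distance $R^{-1/2}$ of the point of equality, $h=h_*+O(1)$. Equations (14) and (15) then give $e^{h_*}\le CR^{5/2}$, so $h_*\le C\ln G$. ∎

### 3. Multimode condensation

*Proof of Theorem 2.* Since $s_m$ is bounded, $\lambda_m/\Lambda\to1$, and $\Delta_m$, $\Delta_m'$ and $|\xi_m|$ are of order $\sqrt\Lambda$. Since $s_m'$ is bounded below, $R\le C\Lambda$. If $L<\infty$, then $G$ is of order $\Lambda$, so $\gamma\ge R^3$. It suffices to prove the claims along a subsequence of any given subsequence.

*Reabsorption is negligible near $\xi_m$.* The function $b/\sinh b$ is decreasing and smaller than one. By (16), every condensed mode $m'$ therefore has

$$
\varepsilon_{m'}\le\frac{b_x}{\sinh b_x}\lambda_{m'}\le(1-c)\Lambda .
$$

Within distance $\ln\Lambda$ of $\xi_m$ we have $V=\Lambda+o(\Lambda)$. The bound $w_{m'}\le Ce^{\varepsilon_{m'}-V}$ thus gives $B\le e^{-c\Lambda}$ there.

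Modes with $\xi_{m'}$ in this region have $c\Lambda\le\varepsilon_{m'}\le(1-c)\Lambda$. Since $\alpha<e^{-\Lambda}$, they have $A_{m'}<E_{m'}$ and

$$
g^c_{m'}=1+O(e^{-c\Lambda}).\tag{17}
$$

*The geometry becomes a strip.* We may assume that each of $m_x,m_y$ either is constant or diverges. In each direction with a divergent index, move the origin to $\xi_m$ and measure lengths in units of $\ell_i$. By Lemma 1(ii), the kernels become Gaussians in that direction, and their labels become dense.

The function $(\Lambda-V)/\Delta_m$ converges locally uniformly to an affine function $z$, with $z(\xi_m)\to s$. Its gradient has unit length, because $\sum_i(2\tau_i\xi_{m_i}\ell_i)^2=\Delta_m^2$. If one index is constant, $z$ does not depend on that coordinate, and the limiting kernels are those of (I)×(II). If both diverge, a rotation gives those of (I)×(III).

If $L=\infty$, the function $(|\mathbf r|^2-V-G)/\Delta'_m$ tends locally to $+\infty$. If $L<\infty$, it tends to an affine function with unit gradient, and we claim that this function is $L-z$. It suffices to check that the two edges are asymptotically parallel. This is clear for $b_x=b_y$. For $b_x<b_y$, the identity

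$$
\Lambda-\vartheta G=\Delta_ms_m+\vartheta\Delta_m's_m'+\tfrac12m_y(1+e^{-b_y})(e^{b_y}-e^{b_x})\tag{18}
$$

gives $m_y=O(\sqrt\Lambda)$, so both edges are asymptotically normal to the $x$ axis.

By (15), $v\to0$ where $0<z<L$, and $v\to\infty$ where $z<0$ or $z>L$.

*The populations converge.* Near $\xi_m$ we have $pH\le1+B\le2$. By Lemma 2(ii), the measure with mass $\nu_{m'}$ at each $\xi_{m'}$, $m'\neq0$, has bounded mass per cell within distance $\frac12\ln\Lambda$ of $\xi_m$. The remaining modes have total weight $O(\Lambda^2)$. By Lemma 1(i) they contribute $o(1)$ to $p$ at bounded distance from $\xi_m$. Along a subsequence the measure therefore converges vaguely to some $\mu$, and $p$ converges locally uniformly.

Fatou's lemma and (14) give $\int1/p\le C$ for the limiting $p$ on each cell of the strip $0\le z\le L$. By Lemma 2(iii), $p\ge c$ on the closed strip. Hence $H$ is locally bounded, and it tends to $1/p$ inside the strip and to zero outside.

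Equation (14) and Lemma 1(i) control the tails of the integrals in (13). So $g_{m'}$ converges whenever the label of $m'$ does. After $\mu$ is multiplied by a fixed constant, the limit is the function $D$ of the product problem.

By (13) and (17), $D\le1$. Equality holds on $\operatorname{supp}\mu$, because each point of the support is a limit of labels of condensed modes. Lemma 3 now gives

$$
\mu=\mu_L\otimes\mu^\perp,\qquad g_m\to D_L(s)\,D^\perp\le D_L(s).\tag{19}
$$

Comparison with (17) proves (a). Part (b) follows because the support of $\mu^\perp$ has bounded gaps. ∎

Two further consequences hold when $L=\infty$ and $m=[n,j]$ with $j\in\mathcal J$ fixed. First, the modes in Theorem 2(b) can be chosen with $m'_y=j$, because $(z_k,\xi_j)$ is an atom of $\mu$. Second, $D^\perp=1$ at this label, so the estimates on $\nabla^2K_n$ in Lemma 1 give

$$
n\,\big(g_{[n+1,j]}-2g_{[n,j]}+g_{[n-1,j]}\big)\to C_3\,D_\infty''(s),\qquad C_3>0.\tag{20}
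$$

### 4. Decondensation

*Proof of the Corollary.* Both sets are non-empty by Theorem 1(b). Suppose that along a sequence $\gamma\to\infty$ an excited mode $m$ is condensed at both pump rates.

Theorem 1(c) bounds $s_m$ and $s'_m$ below. Equation (18) then bounds them above and gives $m_y=O(\sqrt G)$ if $b_y>b_x$. It follows that $\Delta_m/\Delta_*\to1$ and $\vartheta\Delta'_m/\Delta_*\to1$. Passing to a subsequence and using (18) again, at either pump rate we have $s_m\to s$ and $s_m+s_m'\to L_*\le\sqrt{12}$. We show that $s=L_*/2$.

- If $L_*>0$, this follows from Theorem 2(a) and (8).
- If $L_*<0$, the geometric step of the preceding proof gives $H\to0$ locally. Then $g_m\to0$, which is impossible.
- If $L_*=0$, the measures $H\,d^2\mathbf r$ converge along a subsequence to a measure on the line $z=0$. The limiting gain at depth $s$ is then $e^{-s^2/2}$ times the gain at depth zero with the same transverse label. The latter is at most one, so $s=0$.

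Thus $s_m-s_m'\to0$ at both pump rates. But $s_m'$ does not depend on the pump, while $s_m$ increases by $L'-L+o(1)$. This is a contradiction. ∎

*Proof of Theorem 3.* For fixed $\gamma$ we have $s'_m\to\infty$, so $L=\infty$. Theorem 2 and Eq. (20) hold along arbitrary sequences. They therefore hold uniformly over steady states, admissible $\alpha$ and bounded depths.

By Lemma 4 we can choose $\delta$ so small that the intervals $[z_k-4\delta,z_k+4\delta]$, $k\le N$, are disjoint and lie in $s>0$, and that $D_\infty''<0$ on them. Part (a) then follows from Theorem 2(a) and Lemma 4.

For (b), fix $k$. Let $\mathcal I$ be the pump interval on which $|s_m-z_k|\le\delta$. Let $\mathcal N$ be the set of modes $[n',j]$ with $|n'-n|\sinh b_x\le2\delta\Delta_m$. This set does not depend on the pump. On $\mathcal I$ its modes have depths

$$
s_{[n',j]}=s_m-\frac{(n'-n)\sinh b_x}{\Delta_m}+o(1),\tag{21}
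$$

which lie within $3\delta+o(1)$ of $z_k$. For large $n$, every steady state with pump in $\mathcal I$ has two properties.

1. Some mode of $\mathcal N$ is condensed, and every condensed mode of $\mathcal N$ has depth $z_k+o(1)$. This follows from Theorem 2, the remark after its proof, and Lemma 4.
2. The sequence $g_{[n',j]}-g^c_{[n',j]}$ is strictly concave on $\mathcal N$, by (17) and (20).

The sequence in property 2 is non-positive and vanishes at condensed modes. So modes of $\mathcal N$ with $n'<n$ and with $n'>n$ are never condensed together. By property 1 and (21), the condensed modes of $\mathcal N$ have $n'<n$ at the lower end of $\mathcal I$ and $n'>n$ at the upper end.

Now take a connected family of steady states spanning the pump range, which exists by Appendix C.1. Suppose that $[n,j]$ is condensed in none of its states over $\mathcal I$. Divide the family into two sets:

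- states with pump below $\mathcal I$, together with states over $\mathcal I$ in which a mode of $\mathcal N$ with $n'<n$ is condensed;
- states with pump above $\mathcal I$, together with states over $\mathcal I$ in which a mode of $\mathcal N$ with $n'>n$ is condensed.

These sets are non-empty and disjoint, and by property 1 they cover the family. Both are relatively open, because $a_{m'}>0$ is an open condition and the states at the lower and upper ends of $\mathcal I$ belong to the first and second set respectively. This contradicts connectedness.

Hence $[n,j]$ is condensed somewhere in the interior of $\mathcal I$. This holds for every $k\le N$, which proves (b). ∎
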